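\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{\mathbf Z}
\def\RR{\mathbf R}
\def\NN{\mathbf N}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cY{\mathcal Y}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Cay}{\operatorname{Cay}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\begin{document}
\title{Semistable Reduction after Two Barycentric Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \rightarrow S$ be an equidimensional toroidal morphism with nonsingular base and no horizontal divisors. We show that it has a semistable model after two barycentric blowups of $S$ and the extraction of a root of the boundary. Thus the birational part of the base change in semistable reduction can be chosen once for all such families over $S$, of every relative dimension. The proof builds semistable subdivisions of the cone complex of $X$ over the cones of the first barycentric subdivision, and uses the second to interpolate between them.
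\end{abstract}

\maketitle

\section{Introduction}

Over a curve, semistable reduction asks very little of the base. By the theorem of \cite{KKMS}, a toroidal family acquires a nonsingular total space and reduced normal crossings fibers once we extract a root of a local parameter and modify the total space. The family affects the base change only through the order of the root.

For a base of higher dimension, Abramovich and Karu \cite{AK} call a morphism of nonsingular varieties \emph{semistable} if it is given in suitable local coordinates by
\begin{align*}
t_i = \prod_{j \in A_i} x_j,
\end{align*}
with the sets $A_i$ nonempty and disjoint. They showed that a toroidal morphism can be made flat with reduced fibers, and Molcho \cite{Mol} showed that this step is canonical if stacks are allowed. The difficulty lies in making the total space nonsingular as well. Roots give a partial result \cite{AR}, but in general the base has to be blown up again, even if the family is already flat with reduced fibers. Karu \cite{Kar} obtained semistable models in relative dimension at most three by alternating barycentric blowups of the base with roots. Adiprasito, Liu and Temkin \cite{ALT} obtained them in all dimensions. Both proofs descend on the lattice indices of the singularities of the total space, and subdivide the base anew at each step of the descent. The resulting modification of the base therefore depends on the family; see the discussion of locality in \cite[Section 2.2]{ALT}. This leaves open whether the number of blowups needed for a flat family can be bounded at all, and whether one modification of the base can serve all flat families.

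We answer both questions affirmatively. We work over an algebraically closed field of characteristic $0$, and toroidal embeddings are taken without self intersection. If $S$ is a nonsingular toroidal embedding, its \emph{barycentric blowup} is obtained by blowing up the strict transforms of all closed boundary strata, in order of increasing dimension. Write $S^{(2)}$ for the result of doing this twice.

\begin{theorem}[Semistable Reduction over a Fixed Blowup]
\label{theorem:main}
Let $X \rightarrow S$ be a surjective, equidimensional toroidal morphism without horizontal divisors, with $S$ nonsingular. Then there are an integer $c \ge 1$ and a commutative diagram
\begin{align*}
\xymatrix{ \cY \ar[rr] \ar[d] & & X \ar[d] \\ \cS \ar[r] & S^{(2)} \ar[r] & S }
\end{align*}
in which $\cS$ is the stack of $c$-th roots of the boundary components of $S^{(2)}$, the stack $\cY$ is a toroidal modification of the normalized main part of $X \times_S \cS$, and $\cY \rightarrow \cS$ is representable and semistable. If $S$ is projective, $\cS$ can be replaced by a nonsingular variety finite over $S^{(2)}$.
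\end{theorem}

Here the main part is the closure of the locus lying over the interior of $S$. The number two depends neither on the dimension of $S$, nor on that of the fibers, nor on the singularities of $X$. As over a curve, the family enters the base change only through the integer $c$. In contrast with \cite{Kar} and \cite{ALT}, the modification of the total space is only asserted to be proper, and not projective.

The two blowups have different roles. The first puts the parameters of the base in order of size, and over a cone where they are ordered a semistable model can be built one parameter at a time. The models built over adjacent cones do not agree. We show that they can be chosen to have common semistable refinements over the faces, and the second blowup gives the room needed to pass from a model to a refinement of it.

\section{The Orthant Case}

We first treat maps of cone complexes whose target is an orthant; the general statement will follow formally. Cone complexes are finite and carry integral structures $N_\sigma$, as in \cite{KKMS}. All cones and subdivisions are rational. The \emph{carrier} of a point or a cone in a complex is the smallest cone of the complex containing it. We identify a cone with the fan of its faces, and write $\sd G$ for the barycentric subdivision of $G$.

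Throughout this section we fix a map of cone complexes
\begin{align*}
f: \Sigma \rightarrow \RR_+^k
\end{align*}
which takes every ray of $\Sigma$ onto one of the coordinate rays $\RR_+e_i$. After a star subdivision at each of its rays, we may and do assume that $\Sigma$ is simplicial. For a cone $\tau$ contained in a cone $\sigma \in \Sigma$, we put
\begin{align*}
N_\tau = N_\sigma \cap \Span \tau, \qquad \Lambda_\tau = N_\tau \cap \ker f.
\end{align*}

\begin{defn}
Let $G$ be a fan supported in $\RR_+^k$. A \emph{model} over $G$ is a subdivision of the complex $\Sigma|G = \{\sigma \cap f^{-1}(\kappa) : \sigma \in \Sigma, \kappa \in G\}$.
\end{defn}

The restriction $\cA|\kappa$ of a model $\cA$ to a cone $\kappa$ contained in a cone of $G$ is defined by the same formula. Common refinements of models are formed by intersecting cones inside each cone of $\Sigma$.

\begin{defn}
\label{def:semistable}
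Let $G$ be simplicial, and let $\cA$ be a model over $G$ whose rays all map onto rays of $G$. For $\tau \in \cA$ and a ray $\rho$ of $G$, put $\tau_\rho = \tau \cap f^{-1}(\rho)$.
\begin{enumerate}
\item The model is \emph{split} if $\Lambda_\tau = \bigoplus_\rho \Lambda_{\tau_\rho}$ for all $\tau$.
\item Let a nonzero lattice vector $g_\rho$ be given on each ray $\rho$. The model is \emph{semistable with respect to the $g_\rho$} if every $\tau$ is spanned by a basis of
\begin{align*}
N_\tau \cap f^{-1}\Big(\sum_{\rho \subset f(\tau)} \ZZ g_\rho\Big)
\end{align*}
each of whose elements maps to one of the $g_\rho$.
\end{enumerate}
We call a model \emph{semistable} if (2) holds for some choice of the $g_\rho$.
\end{defn}

The choice of the $g_\rho$ records the orders of the roots taken in the base. It is well known that roots alone do not suffice, and the following example shows why.

\begin{example}
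\label{example:necessary}
Let $P_1,P_2 \subset \RR^2$ be the segments from $0$ to $(1,1)$ and to $(1,-1)$. Let $\Sigma$ be the cone spanned by $P_1 \times e_1$ and $P_2 \times e_2$, with lattice $\ZZ^2 \times \ZZ^2$, and let $f$ be the second projection. Suppose there were a semistable model over $\RR_+^2$ with respect to $c_1e_1,c_2e_2$. Then every lattice point of $c_1P_1+c_2P_2$ would be the sum of a lattice point of $c_1P_1$ and one of $c_2P_2$. Such a sum has even coordinate sum, so $(1,0)$ is not of this form.
\end{example}

\subsection{Split Models}

We use the theorem of Knudsen, Mumford and Waterman in the following form.

\begin{theorem}[{\cite[Chapter III, Theorem 4.1]{KKMS}}]
\label{theorem:KMW}
Let $Z$ be a cone complex, and $s$ a function on $Z$ which is rational linear on each cone and positive away from $0$. There are an integer $c \ge 1$ and a subdivision of $Z$ in which every cone $\tau$ is spanned by a basis of $\{x \in N_\tau: s(x) \in c\ZZ\}$ consisting of vectors with $s=c$. One can take $c$ divisible by any given integer.
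\end{theorem}

For a split model, this theorem can be applied over each ray separately. This is the join construction of \cite[Section 2]{Kar}.

\begin{lemma}
\label{lem:split}
Let $\cA$ be a split model over $G$, and let $g_\rho$ be nonzero lattice vectors on the rays of $G$. For some $c \ge 1$, the model $\cA$ has a subdivision which is semistable with respect to the $cg_\rho$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{theorem:KMW} to the subcomplex of all the $\tau_\rho$, with $s$ defined by $f(x)=s(x)g_\rho$. Each $\tau \in \cA$ is the direct sum of its faces $\tau_\rho$. Indeed, if $\sum x_\rho=0$ with $x_\rho \in \Span \tau_\rho$, then each $f(x_\rho)$ vanishes because $G$ is simplicial, and so each $x_\rho$ vanishes because $\cA$ is split. Therefore the sums $\tau'=\sum \tau'_\rho$, with $\tau'_\rho$ in the subdivision of $\tau_\rho$, subdivide $\cA$. Intersecting the splitting of $\Lambda_\tau$ with $\Span \tau'$ gives $\Lambda_{\tau'}=\bigoplus \Lambda_{\tau'_\rho}$.

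Let $x \in N_{\tau'}$ map into $\sum \ZZ cg_\rho$. After subtracting a multiple of one generator of each nonzero $\tau'_\rho$, we have $x \in \Lambda_{\tau'}$. Each $\Lambda_{\tau'_\rho}$ is spanned by differences of generators of $\tau'_\rho$, so $x$ is an integral combination of the generators of $\tau'$.
\end{proof}

Note that every model over a single ray is split.

\subsection{Staircases}

We recall the staircase decomposition of a simplex, familiar from the Alexander--Whitney diagonal. Closely related subdivisions are used in \cite{HPPS} and \cite{ALT}.

Let $\tau$ be a simplicial cone whose rays map onto rays of a simplicial cone $\kappa$, and choose a total order on the rays of $\tau$. We call a sequence $\tau_1,\dots,\tau_m$ of faces of $\tau$ \emph{ordered} if, for all $a<b$ and every ray $\rho$ of $\kappa$, each ray of $\tau_a$ over $\rho$ precedes or equals each ray of $\tau_b$ over $\rho$.

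\begin{lemma}
\label{lem:staircase}
\leavevmode
\begin{enumerate}
\item Let $x \in \tau$, and suppose $f(x)=t_1+\dots+t_m$ with $t_a \in \kappa$. There is a unique decomposition $x=x_1+\dots+x_m$ in $\tau$ such that $f(x_a)=t_a$ and the carriers of $x_1,\dots,x_m$ are ordered.
\item If $\tau$ belongs to a semistable model and $\tau_1,\dots,\tau_m$ are ordered, the sum $\Lambda_{\tau_1}+\dots+\Lambda_{\tau_m}$ is direct and is saturated in $\Lambda_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may treat each ray $\rho$ of $\kappa$ separately. Scale the generators of $\tau_\rho$ to have the same image. Lay the corresponding coordinates of $x$ end to end on an interval, in the given order. Cut the same interval into consecutive pieces whose lengths are the $\rho$-coordinates of $t_1,\dots,t_m$. The conditions on $x_a$ say exactly that its coordinates are the lengths in which the $a$-th piece meets the intervals of the first partition.

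In (2), the lattice $\Lambda_\tau$ consists of the integral combinations of generators of $\tau$ whose coefficients sum to zero over each $\rho$. Any choice of a spanning tree on the generators over each $\rho$ gives a basis of it, by taking differences along edges. The lattice $\Lambda_{\tau_a}$ has as a basis the differences of consecutive generators of $\tau_a$ over each $\rho$. As the faces are ordered, these edges are distinct for distinct $a$ and together form a forest. They are therefore part of a basis of $\Lambda_\tau$.
\end{proof}

\subsection{Adding a Ray}

A semistable model over a facet of a simplicial cone extends over most of the cone. We will need to know how much of the cone is lost.

Let $g_1,\dots,g_r,g \in \RR_+^k$ be linearly independent rational vectors, with the $g_i$ integral. Let $\kappa_0$ be the cone spanned by the $g_i$, and put $\kappa=\kappa_0+\RR_+g$. For $x$ lying over $\kappa$, write
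\begin{align*}
f(x)=s(x)g+\sum_i m_i(x)g_i.
\end{align*}

\begin{lemma}
\label{lem:addray}
Let $\cA$ be a model over $\kappa$, and let $\cT_0$ be a subdivision of $\cA|\kappa_0$ which is semistable with respect to the $g_i$. Let $\mu_1,\dots,\mu_r$ be positive rational numbers such that $m_i/s<\mu_i$ on every ray of $\cA$ on which $s \ne 0$. Put
\begin{align*}
\kappa'=\kappa_0+\RR_+\Big(g+\sum_i \mu_ig_i\Big).
\end{align*}
Then $\cA|\kappa'$ has a semistable subdivision $\cT$ with $\cT|\kappa_0=\cT_0$.
\end{lemma}

\begin{proof}
Call a ray \emph{old} if $s$ vanishes on it, and \emph{new} otherwise. After a star subdivision at each new ray, every cone of $\cA$ is the direct sum of its new rays and a cone of $\cA|\kappa_0$. Subdividing the last summand according to $\cT_0$, we may assume that $\cA$ is simplicial and $\cA|\kappa_0=\cT_0$. No new rays have been added, so there is an $\epsilon>0$ with $m_i/s \le \mu_i-\epsilon$ on all new rays.

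For an integer $c \ge 1$ with $cg$ integral, put
\begin{align*}
N^c_\tau=\{x \in N_\tau : s(x) \in c\ZZ \textup{ and } m_i(x) \in \ZZ \textup{ for all } i\}.
\end{align*}
The cones of $\cT_0$ are nonsingular for $N^c$, and their generators map to the $g_i$. None of the following steps changes these cones.

\emph{Step 1.} Choose $c_0$ so that $c_0g$ and the $c_0\mu_i$ are integral, and each new ray contains a vector $v \in N^{c_0}$ with $s(v)=c_0$. Let $c=nc_0$, and order the new rays. If $v_0,\dots,v_p$ span a cone, give the simplex with vertices $nv_0,\dots,nv_p$ the standard triangulation of a dilated ordered simplex (\cite[Chapter III]{KKMS}, \cite{HPPS}). These triangulations are compatible with faces. Their vertices are sums of $n$ of the $v_a$, and the edges of each maximal simplex span the same lattice as the $v_a-v_0$.

Take the cones over these simplices and join them with the old rays. The new generators lie in $N^c$ and have $s=c$. Hence the multiplicity of a maximal cone $\tau$ for $N^c$ is the index, in $N^c_\tau \cap \ker s$, of the span of its old generators and the $v_a-v_0$. Neither lattice depends on $n$. So all multiplicities are bounded by a number $M$ independent of $n$. We still have $m_i/s \le \mu_i-\epsilon$ on new rays.

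\emph{Step 2.} We resolve with respect to $N^c$ by the usual algorithm. While there is a singular cone, choose a primitive vector $w=\sum \alpha_xx$, where $x$ runs over the generators of that cone and $0 \le \alpha_x<1$, and star subdivide at $w$. Each maximal cone containing $w$ is replaced by cones of smaller multiplicity.

Since $\cT_0$ is nonsingular, $s(w) \ne 0$, and so $s(w) \ge c$. The old generators contribute at most $d=\dim \Sigma$ to $m_i(w)$. Thus, when a maximal cone is subdivided, the largest value of $m_i/s$ on its new rays grows by at most $d/c$. A maximal cone of the final complex is reached from one of Step 1 by fewer than $M$ such subdivisions. We fix $n$ so large that $dM/c \le \epsilon$. The result is nonsingular for $N^c$, and satisfies $m_i/s \le \mu_i$ on new rays.

\emph{Step 3.} Apply Theorem \ref{theorem:KMW}, with the lattices $N^c$, to the subcomplex of cones having only new rays, and join with the old rays. Let $c'$ be the resulting integer, taken to be a multiple of $c$. After Step 2, each lattice $N^c_\tau$ was the direct sum of the lattices of the old and new faces of $\tau$, and so the same is true of $N^{c'}_\tau$. Therefore the complex is now nonsingular for $N^{c'}$. Each new generator $v$ has
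\begin{align*}
s(v)=c', \qquad m_i(v) \in \{0,1,\dots,b_i\}, \qquad \textup{where } b_i=c'\mu_i.
\end{align*}

\emph{Step 4.} We arrange, for each $i$, the following property:
\begin{quote}
$(P_i)$ If a new generator $v$ spans a cone with an old generator over $g_i$, then $m_i(v)=b_i$.
\end{quote}
For $a=0,1,\dots,b_i-1$ in turn, star subdivide at $v+h$, one after another, all two dimensional cones spanned by a new generator $v$ with $m_i(v)=a$ and an old generator $h$ over $g_i$. The inserted generators have $m_i=a+1$, so we never create a cone of the kind being removed, or of a kind already removed. Hence we reach $(P_i)$, and the conclusions of Step 3 remain true. A property $(P_j)$ already obtained is preserved: if $v+h$ spans a cone with an old generator over $g_j$, then so did $v$, and $m_j(v+h)=m_j(v)$.

Let $\cT$ be the subcomplex of cones all of whose new generators have $m_i=b_i$ for every $i$. It lies over $\kappa'$. Conversely, let $x$ lie over $\kappa'$, so that $m_i(x) \ge \mu_is(x)$ for all $i$, and let $\tau$ be its carrier. If $\tau$ has an old generator over $g_i$, its new generators have $m_i=b_i$ by $(P_i)$. If it has none, they have $m_i=b_i$ because $m_i-\mu_is$ is nonpositive on all generators of $\tau$ and nonnegative at $x$. So $\tau \in \cT$, and $\cT$ subdivides $\cA|\kappa'$. It is semistable with respect to $g_1,\dots,g_r$ and $c'g+\sum b_ig_i$, since these vectors span the same lattice as $g_1,\dots,g_r,c'g$.
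\end{proof}

\subsection{Chains}

For $I \subset \{1,\dots,k\}$ put $e_I=\sum_{i \in I}e_i$. By a \emph{chain} we mean a nonempty collection $C=\{I_1 \subsetneq \dots \subsetneq I_r\}$ of nonempty subsets. We call $I_r$ its \emph{top} and $r$ its \emph{length}. If $r \ge 2$, we write $C^-$ for $C$ with its top removed. For $K \in C$, we write $C_K$ for the initial segment of $C$ with top $K$. The nonzero cones of $\sd \RR_+^k$ are the cones $\beta_C$ spanned by the $e_I$ with $I \in C$.

We will work over cones somewhat larger than the $\beta_C$. Suppose that a rational number $0<\lambda_C<1$ is given for each chain of length at least two. If $I$ is the top of $C$ and $J$ is the top of $C^-$, set
\begin{align*}
u_C=e_{I \setminus J}+\lambda_Ce_J.
\end{align*}
For $C=\{I\}$ set $u_C=e_I$. Let $\kappa_C$ be the simplicial cone spanned by the $u_{C_K}$, for $K \in C$. The identity $e_I=u_C+(1-\lambda_C)e_J$ shows by induction that $e_I$ is in the relative interior of $\kappa_C$. In particular $\beta_C \subset \kappa_C$.

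\begin{theorem}
\label{theorem:chains}
One can choose the numbers $\lambda_C$, and a semistable model $\cT_C$ over each $\kappa_C$, so that:
\begin{enumerate}
\item $\cT_C|\kappa_{C^-}=\cT_{C^-}$ when $C$ has length at least two.
\item If $D \subset C$, then $\kappa_D \subset \kappa_C$, and $\cT_D$ subdivides $\cT_C|\kappa_D$.
\end{enumerate}
\end{theorem}

The obstacle is that a common refinement of several models usually has rays lying over the interior of the base cone. We will show that these rays lie close to one edge of the cone, with a bound which involves only models with smaller top. Lemma \ref{lem:addray} then removes them.

\begin{proof}
We proceed in stages $n=1,\dots,k$. At stage $n$ we do three things, in this order. We construct the models $\cT_D$ for which the top of $D$ has $n$ elements. We choose a constant $A_n$. Finally, we choose the numbers $\lambda_D$ for which the top of $D^-$ has $n$ elements. It is convenient to describe the two choices first.

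\emph{The constant $A_n$.} On a cone $\sigma \in \Sigma$, use as coordinates the coefficients with respect to the generators that map to the $e_i$, and measure distances in the supremum norm. Consider the following data:
\begin{itemize}
\item a chain $E$ whose top $J$ has $n$ elements, and a cone $\sigma \in \Sigma$;
\item a cone $\phi_0 \subset \sigma$ of $\Sigma|\kappa_E$;
\item a set of cones $\phi_1,\dots,\phi_q \subset \sigma$, each belonging to $\cT_C|\kappa_E$ for some $C \supset E$ with top $J$, such that $\phi_0 \cap \dots \cap \phi_q=\{0\}$.
\end{itemize}
The function $\delta(y)=\max_j \textup{dist}(y,\phi_j)$ is continuous, homogeneous, and positive on $\phi_0 \setminus \{0\}$. So the norm of $y \in \phi_0$ is bounded by a multiple of $\delta(y)$. There are finitely many choices of the data, and $e_J$ is in the relative interior of $\kappa_E$. We can therefore choose an integer $A_n \ge 1$ such that, for all of them,
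\begin{align}
\label{eq:constant}
A_n\delta(y)e_J-f(y) \in \kappa_E \qquad \textup{for all } y \in \phi_0.
\end{align}

\emph{The numbers $\lambda_D$.} To a chain $D$ of length $r \ge 2$, whose last two terms are $J \subsetneq I$, attach the triple $(|J|,-|I|,r)$. Order these chains lexicographically by their triples, breaking ties arbitrarily. We choose the $\lambda_D$ in this order. Having chosen $\lambda_D$, we put
\begin{align*}
\theta_D=\lambda_D/(A_{|J|}+2),
\end{align*}
and we require of all later choices that
\begin{align}
\label{eq:small}
\lambda_{D'} \le \theta_D/k \qquad \textup{whenever $D$ precedes $D'$}.
\end{align}
Each number is thus subject to finitely many positive upper bounds, all known by the time it is chosen.

\emph{The models.} Fix $I$ with $n$ elements. The numbers defining the cones $\kappa_D$ with top $I$ were chosen at earlier stages. We construct the $\cT_D$ with top $I$ in order of decreasing length. By (1), it is enough to check (2) when $C$ and $D$ have the same top. So fix $D$, and for the rest of the proof let $C$ range over the chains with top $I$ which strictly contain $D$. There may be none.

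If $D=\{I\}$, then $\kappa_D=\RR_+e_I$ lies in every $\kappa_C$. We obtain $\cT_D$ by applying Lemma \ref{lem:split} to the common refinement of $\Sigma|\kappa_D$ and the $\cT_C|\kappa_D$.

Otherwise, let $E=D^-$, let $J$ be its top, and put
\begin{align*}
A=A_{|J|}, \qquad \theta=\theta_D, \qquad g=e_{I \setminus J}+\theta e_J, \qquad \kappa=\kappa_E+\RR_+g.
\end{align*}
Then $u_D=g+(A+1)\theta e_J$, so $\kappa_D \subset \kappa$.

We check that $\kappa \subset \kappa_C$. We have $\kappa_E \subset \kappa_{C_J} \subset \kappa_C$ by induction, so we only need $g \in \kappa_C$. Let $J=K_0 \subsetneq K_1 \subsetneq \dots \subsetneq K_p=I$ be the terms of $C$ from $J$ onward. For $a \ge 1$, write $\lambda_a$ and $u_a$ for the number and the vector attached to $C_{K_a}$. The chain $D$ precedes each of these chains. For $a \ge 2$ the first entry of the triple is larger. For $a=1$ the first entry is the same, and either $K_1$ is smaller than $I$, or $C_{K_1}=C$ is longer than $D$. Hence $\lambda_1+\dots+\lambda_p \le \theta$ by \eqref{eq:small}. Now put
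\begin{align*}
w_a=e_{K_a \setminus J}+(\lambda_1+\dots+\lambda_a)e_J.
\end{align*}
Then $w_0=0$, and $w_a$ is the sum of $u_a+(1-\lambda_a)w_{a-1}$ and a nonnegative multiple of $e_J$. So all the $w_a$ lie in $\kappa_C$, and so does $g \in w_p+\RR_+e_J$.

Let $\cA$ be the common refinement of $\Sigma|\kappa$ and the $\cT_C|\kappa$. By (1) we have $\cT_C|\kappa_E=\cT_{C_J}|\kappa_E$. So $\cT_E$ subdivides $\cA|\kappa_E$, by (2) for chains with top $J$.

Consider a ray of $\cA$ which does not lie over $\kappa_E$. It is spanned by a vector $x$ with $f(x)=g+t$ and $t \in \kappa_E$. We claim that
\begin{align}
\label{eq:bound}
A\theta e_J-t \in \kappa_E.
\end{align}
Let $\sigma$ be the carrier of $x$ in $\Sigma$, let $\tau_C \subset \sigma$ be its carrier in $\cT_C$, and let $\alpha$ be the carrier of $t$ in $\kappa_E$. The carrier of $x$ in $\cA$ is
\begin{align*}
\RR_+x=\sigma \cap \bigcap_C \tau_C \cap f^{-1}(\alpha+\RR_+g).
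\end{align*}
Consequently the cones $\phi_0=\sigma \cap f^{-1}(\alpha)$ and $\phi_C=\tau_C \cap f^{-1}(\alpha)$ have intersection $\{0\}$. They are among the data used to define $A$.

Both $t$ and $g$ lie in $\RR_+^k$ and in each $\kappa_C$. By Lemma \ref{lem:staircase}(1), applied in $\sigma$ and in $\tau_C$, we can write
\begin{align*}
x=y+z=y_C+z_C,
\end{align*}
where $y \in \phi_0$ and $y_C \in \phi_C$ map to $t$, while $z,z_C \in \sigma$ map to $g$. We compare the coordinates of $y$ and $y_C$ at a ray of $\sigma$ over $e_i$. If $i \notin J$, both vanish, since the $i$-th coordinate of $t$ does. If $i \in J$, the corresponding coordinates of $z$ and $z_C$ lie in $[0,\theta]$, since the $i$-th coordinate of $g$ is $\theta$. Thus $y$ is within $\theta$ of every $y_C$, so $\delta(y) \le \theta$, and \eqref{eq:constant} gives \eqref{eq:bound}.

Let $g_1,\dots,g_r$ be the vectors with respect to which $\cT_E$ is semistable. Write $e_J=\sum a_ig_i$, so that all $a_i>0$. By \eqref{eq:bound}, the coefficient of $g_i$ in $t$ is at most $A\theta a_i$. So Lemma \ref{lem:addray} applies with $\mu_i=(A+1)\theta a_i$. For this choice $g+\sum \mu_ig_i=u_D$. The lemma therefore gives a semistable subdivision $\cT_D$ of $\cA|\kappa_D$ which restricts to $\cT_E$. It satisfies (1) and (2).
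\end{proof}

\subsection{The Main Construction}

It remains to assemble the $\cT_C$ into one model. A point of a cone $\beta_C$ is the sum of a point of the boundary and a multiple of the barycenter. We use the staircase to divide each point of the total space in the same way, and subdivide the two summands independently.

\begin{theorem}
\label{theorem:orthant}
There is a split model over $\sd^2\RR_+^k$. Consequently, for some $c \ge 1$ there is a model over $\sd^2\RR_+^k$ which is semistable with respect to $c$ times the primitive generators of the rays.
\end{theorem}

\begin{proof}
For $\beta=\beta_C$, write $\cT_\beta$ for the model $\cT_C$ of Theorem \ref{theorem:chains}. By induction on $\dim \beta$, we construct a split model $\cM_\beta$ over $\sd \beta$ which subdivides $\cT_\beta|\beta$ and restricts to $\cM_\alpha$ over each nonzero face $\alpha$ of $\beta$. The union of these models proves the first statement, and Lemma \ref{lem:split} then gives the second.

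Let $\cM_\partial$ be the union of the $\cM_\alpha$ over the proper faces of $\beta$; if $\beta$ is a ray, it consists of the zero cone. By Theorem \ref{theorem:chains}(2), it subdivides the restriction of $\cT_\beta$ to $\partial \beta$. Let $b$ be the barycenter of $\beta$, and choose a total order on the rays of $\cT_\beta$. For $\tau \in \cT_\beta$, consider the pairs of cones
\begin{align*}
\gamma \in \cM_\partial, \qquad \eta \in \cT_\beta|\RR_+b,
\end{align*}
which are contained in $\tau$ and whose carriers $\tau_1,\tau_2$ in $\tau$ are ordered. This condition passes to faces, so the products $\gamma \times \eta$ form a fan in $\tau \times \tau$. Its support consists of the pairs $(y,z)$ with $f(y) \in \partial\beta$ and $f(z) \in \RR_+b$ whose carriers are ordered.

Every point of $\beta$ is uniquely the sum of a point of $\partial \beta$ and a point of $\RR_+b$. By Lemma \ref{lem:staircase}(1), addition is therefore a bijection from the support of this fan onto $\tau \cap f^{-1}(\beta)$. Since addition is linear, the cones $\gamma+\eta$ subdivide $\tau \cap f^{-1}(\beta)$. Such a cone lies in a face of $\tau$ exactly when $\gamma$ and $\eta$ do, so these subdivisions agree on common faces. They define a subdivision $\cM_\beta$ of $\cT_\beta|\beta$.

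The cones of $\cM_\beta$ over $\partial \beta$ are those with $\eta=0$, and they form $\cM_\partial$. Each cone $\gamma+\eta$ maps into the cone $f(\gamma)+\RR_+b$ of $\sd \beta$. Its rays are those of $\gamma$ and $\eta$, so they map onto rays of $\sd\beta$.

Finally, we check that $\cM_\beta$ is split. As $b$ is not in the span of $f(\gamma)$, the kernel of $f$ on $\Span(\gamma+\eta)$ is the sum of its kernels on $\Span \gamma$ and $\Span \eta$. These lie in the real spans of $\Lambda_{\tau_1}$ and $\Lambda_{\tau_2}$. By Lemma \ref{lem:staircase}(2), the sum $\Lambda_{\tau_1}+\Lambda_{\tau_2}$ is direct and saturated. So both components of a vector of $\Lambda_{\gamma+\eta}$ are integral, and
\begin{align*}
\Lambda_{\gamma+\eta}=\Lambda_\gamma \oplus \Lambda_\eta.
\end{align*}
The cone $\eta$ lies over a single ray and $\cM_\partial$ is split, so this completes the induction.
\end{proof}

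\section{Globalizing}

We now return to a toroidal morphism $X \rightarrow S$ as in Theorem \ref{theorem:main}, with its map of cone complexes $f:C(X) \rightarrow C(S)$. The complex $C(S)$ is nonsingular, and $C(S^{(2)})=\sd^2C(S)$. Equidimensionality implies that cones map onto cones \cite[Lemma 4.1]{AK}, and the absence of horizontal divisors means that $f^{-1}(0)=\{0\}$. So every ray of $C(X)$ maps onto a ray of $C(S)$.

\begin{theorem}
\label{theorem:complexes}
Let $f:\Sigma \rightarrow B$ be a map of cone complexes, with $B$ nonsingular, which takes rays onto rays. There are an integer $c \ge 1$ and a subdivision $\Sigma'$ of $\Sigma$ with the following property. Every $\tau \in \Sigma'$ maps onto a cone $\kappa$ of $\sd^2B$, and is spanned by a basis of $N_\tau \cap f^{-1}(cN_\kappa)$ whose elements map to $c$ times the primitive generators of $\kappa$.
\end{theorem}

\begin{proof}
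Let $k$ be the number of rays of $B$. Sending their primitive generators to $e_1,\dots,e_k$ defines a map $B \rightarrow \RR_+^k$. It identifies each cone of $B$, together with its lattice and its second barycentric subdivision, with a face of $\RR_+^k$. Apply Theorem \ref{theorem:orthant} to the composite $\Sigma \rightarrow \RR_+^k$. The property to be checked involves one cone of $\Sigma$ at a time, and so it holds over $B$.
\end{proof}

\subsection{Root Stacks}

We give toroidal embeddings their divisorial log structures, so that toroidal morphisms are log smooth \cite{Kat}. We use the description of fine saturated fiber products in \cite{Mol}. On cones they are given by fiber products of cones and lattices, and for log smooth morphisms their underlying space is the normalized main part of the usual fiber product.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Take $c$ and $\Sigma'$ from Theorem \ref{theorem:complexes}, applied to $C(X) \rightarrow C(S)$. The subdivision $\Sigma'$ defines a toroidal modification $X' \rightarrow X$, and $X'$ maps to $S^{(2)}$. This map is log smooth, since $S^{(2)} \rightarrow S$ is log \'etale. Let $\cS$ be the stack of $c$-th roots of the boundary components of $S^{(2)}$, and let
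\begin{align*}
\cY=(X' \times_{S^{(2)}} \cS)^{\textup{fs}}.
\end{align*}
The map $\cY \rightarrow \cS$ is log smooth. It is representable, because $\cY$ is finite over the usual fiber product. The map $\cY \rightarrow (X \times_S \cS)^{\textup{fs}}$ is a toroidal modification, being a base change of $X' \rightarrow (X \times_S S^{(2)})^{\textup{fs}}$.

Let $T \rightarrow \cS$ be an \'etale chart, and put $Y=\cY \times_{\cS} T$. Consider a point of $Y$ over the stratum of $\tau \in \Sigma'$, and let $\kappa=f(\tau)$. The map of characteristic monoids at this point is dual to
\begin{align*}
\tau \cap N_\tau \cap f^{-1}(cN_\kappa) \rightarrow \kappa \cap cN_\kappa.
\end{align*}
By Theorem \ref{theorem:complexes}, it has the form $\NN^r \rightarrow \NN^n$, $e_i \mapsto \sum_{j \in A_i}e_j$, for a partition of $\{1,\dots,n\}$ into nonempty sets $A_i$. As $Y$ is log smooth with free characteristic monoids, it is nonsingular with normal crossings boundary. Let $x_j$ and $t_i$ be local equations of the boundary branches of $Y$ and $T$. After absorbing a unit into one $x_j$ for each $A_i$, we have $t_i=\prod_{j \in A_i}x_j$. By log smoothness, the remaining local coordinates of $T$ have independent differentials on the stratum of $Y$ through the point. Together with the $x_j$ they therefore extend to local coordinates on $Y$. So $Y \rightarrow T$ is semistable.

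If $S$ is projective, so is $S^{(2)}$. Kawamata's covering theorem \cite[Theorem 17]{Kaw} gives a finite surjection $T \rightarrow S^{(2)}$ with $T$ nonsingular, such that each boundary component pulls back to $c$ times a reduced divisor, and these divisors together have simple normal crossings. With the log structure they define, $T$ has a strict map to $\cS$. The previous paragraph applies without change to $\cY \times_{\cS} T \rightarrow T$.
\end{proof}

\subsection{Generalizations}

If $X \rightarrow S$ is not equidimensional, one first passes to a nonsingular toroidal modification of $S$ over which it has an equidimensional toroidal model, as in \cite[Section 4]{AK}. This step necessarily depends on $X$. Theorem \ref{theorem:main} says that it is the only blowup of the base which needs to.

The second barycentric subdivision can also be replaced by any finer simplicial one.

\begin{corollary}
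\label{cor:finer}
In the setting of Section 2, let $G$ be a simplicial subdivision of $\sd^2\RR_+^k$, with nonzero lattice vectors $g_\rho$ on its rays. For some $c \ge 1$ there is a model over $G$ which is semistable with respect to the $cg_\rho$.
\end{corollary}

\begin{proof}
Let $\cT$ be a semistable model over $\sd^2\RR_+^k$. Order the rays of $\cT$ and the rays of $G$. For $\tau \in \cT$ and a cone of $G$ in $f(\tau)$ with rays $\rho_1<\dots<\rho_m$, take the sums $\eta_1+\dots+\eta_m$, where the $\eta_a \in \cT|\rho_a$ lie in $\tau$ and have ordered carriers. As in the proof of Theorem \ref{theorem:orthant}, part (1) of Lemma \ref{lem:staircase} shows that these cones form a model over $G$, and part (2) shows that it is split. Now apply Lemma \ref{lem:split}.
\end{proof}

This has a consequence for lattice polytopes. Recall that the Cayley polytope $\Cay(P_1,\dots,P_k)$ of polytopes $P_i \subset \RR^d$ is the convex hull of the $P_i \times e_i$ in $\RR^d \times \RR^k$. Theorem \ref{theorem:KMW} triangulates it unimodularly after dilating all directions by a factor that depends on the $P_i$. In the last $k$ directions, a fixed factor is enough.

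\begin{corollary}
For every $k$ there is an integer $m \ge 1$ with the following property. For any $d$ and any lattice polytopes $P_1,\dots,P_k \subset \RR^d$, there is a $c \ge 1$ such that $m\Cay(cP_1,\dots,cP_k)$ has a unimodular triangulation.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem:KMW} to $\sd^2\RR_+^k$ and the function $\sum t_i$. We get an integer $m$ and a subdivision $G$ whose maximal cones are spanned by bases of $L=\{t \in \ZZ^k: \sum t_i \in m\ZZ\}$, with generators $g_\rho$ on the hyperplane $\sum t_i=m$. These depend only on $k$.

Apply Corollary \ref{cor:finer} to the cone over $\Cay(P_1,\dots,P_k)$. The maximal cones of the resulting model are nonsingular for $\ZZ^d \times cL$, and their generators lie in the slice $\sum t_i=cm$. The map $(x,t) \mapsto (x,t/c)$ identifies this slice with $m\Cay(cP_1,\dots,cP_k)$, and identifies the affine lattices of the two.
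\end{proof}

By Example \ref{example:necessary}, the blowups in Theorem \ref{theorem:main} cannot both be omitted. We do not know whether one of them suffices in all dimensions. We also do not claim a bound on $c$ independent of $X$, and we have not treated horizontal divisors, which are allowed in \cite{ALT}.

\end{document}
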